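\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage[bookmarks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cU}{\mathcal{U}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Maximal amenability from a single inequality]{Maximal amenability for singular subgroups from a single inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Boutonnet and Carderi that a singular amenable subgroup $\Lambda<\Gamma$ yields a maximal amenable subalgebra $Q\rtimes\Lambda\subset Q\rtimes\Gamma$, for every trace preserving action on a finite amenable von Neumann algebra $Q$. The proof consists of one application of the Cauchy--Schwarz inequality to a difference of squares. It involves no cut-off function, no approximation and no averaging.
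\end{abstract}

\maketitle

\section*{Introduction}

The first explicit maximal amenable subalgebra of a II$_1$-factor was found by S. Popa \cite{Po83}, by means of central sequences. Three decades later, R. Boutonnet and A. Carderi \cite{BC15} introduced a method based on central states and on the following dynamical condition.

\begin{defn*}[\cite{BC15}]
An amenable subgroup $\Lambda$ of a countable group $\Gamma$ is \emph{singular} if $\Gamma$ has a continuous action on a compact space $X$ such that $g\cdot\mu\perp\mu$ whenever $\mu$ is a $\Lambda$-invariant probability measure on $X$ and $g\in\Gamma\setminus\Lambda$.
\end{defn*}

They showed that the infinite maximal amenable subgroups of a hyperbolic group are singular, as is the upper triangular subgroup of $\operatorname{SL}_n(\mathbb Z)$. Their main theorem reads as follows.

\begin{letterthm}[Boutonnet--Carderi]\label{main}
If $\Lambda$ is a singular amenable subgroup of a countable group $\Gamma$, and $\Gamma$ acts in a trace preserving way on a finite amenable von Neumann algebra $(Q,\tau)$, then $Q\rtimes\Lambda$ is a maximal amenable subalgebra of $Q\rtimes\Gamma$.
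\end{letterthm}

The purpose of this note is to derive Theorem \ref{main} from one inequality. As in \cite{BC15}, an intermediate amenable algebra $A$ has a central state, which defines a probability measure $\mu$ on $X$. Writing $v_g$ for the canonical unitaries of the crossed product, we observe that
\[
\Vert\mu-g\cdot\mu\Vert\;\leq\;\Vert u+v_g\Vert_2\,\Vert u-v_g\Vert_2
\qquad\text{for all } u\in\cU(A),\ g\in\Gamma.
\]
For $g\in\Lambda$, the choice $u=v_g$ shows that $\mu$ is $\Lambda$-invariant. For $g\notin\Lambda$, the left hand side is then equal to $2$. The right hand side can reach $2$ only if $\re\tau(u^*v_g)=0$. So $v_g$ is orthogonal to $A$, and the theorem follows.

Let us compare this with earlier arguments. The proof in \cite{BC15} approximates a unitary of $A$ by a finite Fourier sum, constructs a Urysohn function on $\beta\Gamma$ adapted to the coefficients of that sum, and plays an upper estimate against a lower one. A second proof can be obtained from a lemma of N. Ozawa \cite{Oz15}, whose method was recently used again in \cite{ACFI26}. On that route, singularity must first be converted into a norm averaging property by a Hahn--Banach argument, and the lemma itself rests on Day's trick and the Kittaneh--Powers--St{\o}rmer inequality.

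The arguments closest to ours are those which deduce the vanishing of a state at a group element from the singularity of two measures. They include Ozawa's proof, reproduced in \cite{BC15}, that $\Lambda$-invariant states on $C^*_r(\Gamma)$ vanish off $\Lambda$, and a lemma of Amrutam, Hartman and Oppelmayer \cite[Lemma 3.2]{AHO25}, which shows that $v_g\perp A$ when $\mu$ is a Dirac mass moved by $g$. See \cite{BH18} for a similar argument in amalgamated free products, and \cite[Section 4.2]{BBHP22} for singular states in general. The idea of aiming directly at the orthogonality $v_g\perp A$ comes from \cite{Oz15,AHO25}. In these arguments one cuts $v_g$ by a function separating $\mu$ from $g\cdot\mu$ and estimates the pieces. For general measures the separation is only approximate, so that error terms and a passage to the limit are needed. Here nothing is cut: one identity holds for all test functions, and singularity enters only through the equality $\Vert\mu-g\cdot\mu\Vert=2$.

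The estimate behind our inequality is classical. It is the elementary half, $\Vert\omega_\xi-\omega_\eta\Vert\leq\Vert\xi+\eta\Vert\,\Vert\xi-\eta\Vert$, of the Powers--St{\o}rmer inequality for vector states (\cite{PS70}, \cite[Lemma 2.9]{Ha75}). The other half, and the description of singularity by the norm, appear in the proof of Ozawa's characterizations of singular subgroups in \cite{BC15}. Our contribution is to notice that the elementary half, applied to $u$ and $v_g$, already proves Theorem \ref{main}. The proof is in Section \ref{sec:singular}. Section \ref{sec:displacement}, on which it does not depend, records what the same computation gives for arbitrary actions.

\section*{Notations and conventions}

Finite von Neumann algebras come with a faithful normal tracial state $\tau$. We write $\Vert x\Vert_2=\tau(x^*x)^{1/2}$, and orthogonality refers to the Hilbert space $L^2(M)$. The unitary group of a subalgebra $A\subset M$ is $\cU(A)$, and $E_A$ is the trace preserving conditional expectation onto $A$. For $M=Q\rtimes\Gamma$ we have $L^2(M)=\bigoplus_{h\in\Gamma}L^2(Q)v_h$.

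A state $\varphi$ is \emph{$A$-central} if $\varphi(aT)=\varphi(Ta)$ for all $a\in A$ and all $T$ in its domain. The algebra $A$ is \emph{amenable} if its trace extends to an $A$-central state $\varphi_0$ on $B(L^2(A))$. In that case the trace of $M$ extends to an $A$-central state on $B(L^2(M))$, namely $T\mapsto\varphi_0(eTe)$, where $e$ is the projection onto $L^2(A)$. Indeed, $e$ commutes with $A$, and $exe=E_A(x)e$ for $x\in M$. The crossed product of an amenable algebra by an amenable group is amenable \cite[Section 6]{Co76}.

Compact spaces are non-empty and Hausdorff. The only measures we use are regular ones, which we regard as functionals on $C(X)$, so that $(g\cdot\mu)(f)=\mu(f\circ g)$. By the Riesz representation theorem, the total variation norm of a difference of probability measures is
\[
\Vert\mu-\nu\Vert=\sup\{\mu(f)-\nu(f)\;\vert\; f\in C(X),\ -1\leq f\leq1\}.
\]
This norm equals $2$ when $\mu\perp\nu$.

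\section{Singular subgroups}\label{sec:singular}

\begin{thm}[Theorem \ref{main}]\label{mainbis}
Let $\Lambda<\Gamma$ be a singular amenable subgroup and let $\Gamma\curvearrowright(Q,\tau)$ be a trace preserving action on a finite amenable von Neumann algebra. Then the amenable algebra $N:=Q\rtimes\Lambda$ is the only amenable von Neumann algebra $A$ with $N\subset A\subset M:=Q\rtimes\Gamma$.
\end{thm}

\begin{proof}
Given such an $A$, extend $\tau$ to an $A$-central state $\varphi$ on $B(L^2(M))$. Let $X$ be a compact $\Gamma$-space witnessing singularity, and pick $x_0\in X$. Represent $C(X)$ on $L^2(M)$ by letting $\pi(f)$ act on $L^2(Q)v_h$ as the scalar $f(hx_0)$. Then $v_g^*\pi(f)v_g=\pi(f\circ g)$, so the probability measure $\mu:=\varphi\circ\pi$ satisfies
\[
\varphi(u^*\pi(f)u)=\mu(f)\quad\text{and}\quad\varphi(v_g^*\pi(f)v_g)=(g\cdot\mu)(f)
\qquad\text{for } u\in\cU(A),\ g\in\Gamma.
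\]
For $-1\leq f\leq 1$, it follows that
\[
\mu(f)-(g\cdot\mu)(f)=\re\varphi\big((u+v_g)^*\,\pi(f)\,(u-v_g)\big)\leq\Vert u+v_g\Vert_2\,\Vert u-v_g\Vert_2 .
\]
The equality holds because the cross term $v_g^*\pi(f)u-u^*\pi(f)v_g$ is skew-adjoint. The inequality is Cauchy--Schwarz, together with $\Vert\pi(f)\Vert\leq1$ and $\varphi_{\vert M}=\tau$. Since $\Vert u\pm v_g\Vert_2^2=2\pm2\re\tau(u^*v_g)$, the supremum over $f$ gives
\begin{equation}\label{key}
\Vert\mu-g\cdot\mu\Vert\leq 2\sqrt{1-\big(\re\tau(u^*v_g)\big)^2}.
\end{equation}

Taking $g\in\Lambda$ and $u=v_g$ in \eqref{key}, we see that $\mu$ is $\Lambda$-invariant. So for $g\notin\Lambda$ the left hand side of \eqref{key} equals $2$, and $\re\tau(u^*v_g)=0$ for every $u\in\cU(A)$. As $\cU(A)$ is stable under multiplication by $i$ and spans $A$, this means that $A\perp v_g$. Since $Q\subset A$, we get $A\perp Qv_g$ for all $g\notin\Lambda$. Hence $A\subset L^2(N)\cap M=N$.
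\end{proof}

\begin{rem}
The representation $\pi$ need not be faithful. This is why one can work with the given space $X$, without passing to a minimal subset or to $\beta\Gamma$.
\end{rem}

\section{Amenable subalgebras and the displacement of measures}\label{sec:displacement}

Inequality \eqref{key} was obtained without any hypothesis on the action $\Gamma\curvearrowright X$, and it carries information even when $\mu$ and $g\cdot\mu$ overlap. To state this, let $(Q,\tau)$ be any finite von Neumann algebra with a trace preserving action of $\Gamma$, and put $M=Q\rtimes\Gamma$. Denote by $\langle M,e_Q\rangle$ the commutant of the right action of $Q$ on $L^2(M)$. Following \cite{OP10}, a subalgebra $A\subset M$ is \emph{amenable relative to $Q$} if $\tau$ extends to an $A$-central state on $\langle M,e_Q\rangle$. Every amenable subalgebra has this property. We write $\Vert y\Vert_1=\tau(\vert y\vert)$.

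\begin{prop}\label{quant}
Assume that $A\subset M$ is amenable relative to $Q$. Then every compact $\Gamma$-space $X$ carries a probability measure $\mu$ such that
\begin{equation}\label{quanteq}
\Vert E_A(av_g)\Vert_1^2+\tfrac14\Vert\mu-g\cdot\mu\Vert^2\leq1
\qquad\text{for all } a\in\cU(Q),\ g\in\Gamma.
\end{equation}
In particular, if $A$ contains $L\Lambda$ for a singular subgroup $\Lambda<\Gamma$, then $A\subset Q\rtimes\Lambda$.
\end{prop}

\begin{proof}
Define $\pi$ as in the proof of Theorem \ref{mainbis}. Each subspace $L^2(Q)v_h$ is invariant under the left and right actions of $Q$, so $\pi(C(X))\subset Q'\cap\langle M,e_Q\rangle$. Put $\mu:=\varphi\circ\pi$, where $\varphi$ is an $A$-central state on $\langle M,e_Q\rangle$ extending $\tau$. The unitary $w:=av_g$ satisfies $w^*\pi(f)w=\pi(f\circ g)$, so the derivation of \eqref{key} is valid with $w$ in place of $v_g$. Since $A$ is finite, we may write $E_A(w)=u\vert E_A(w)\vert$ with $u\in\cU(A)$. For this $u$ we have $\tau(u^*w)=\Vert E_A(w)\Vert_1$, which proves \eqref{quanteq}.

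If $L\Lambda\subset A$, then \eqref{quanteq} with $a=1$ shows that $\mu$ is $\Lambda$-invariant. When $X$ witnesses the singularity of $\Lambda$, the same inequality then gives $E_A(av_g)=0$ for all $a\in\cU(Q)$ and $g\notin\Lambda$. Thus $A\perp Qv_g$ for these $g$, that is, $A\subset Q\rtimes\Lambda$.
\end{proof}

We make no claim of novelty for the last assertion of Proposition \ref{quant}, which could also be reached by adapting the argument of \cite{BC15}.

\end{document}
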